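\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{UNIQUENESS PROBLEM\\ FOR MEROMORPHIC MAPPINGS\\ AND THE NUMBER OF HYPERPLANES\\ IN SMILEY'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $q(n)$ be the least number of hyperplanes for which Smiley's uniqueness theorem holds for linearly nondegenerate meromorphic mappings of $\C^m$ into $\C P^n$. The best known bound has been $q(n)\le 2n+3$. We prove that $q(n)\le 2n+2$ for $n\ge3$, and that $1.04\,n<q(n)<\frac32n+547$ for all large $n$. In particular $n+o(n)$ hyperplanes do not suffice, even if multiplicities are counted.
\end{abstract}

\section{Introduction}

By Nevanlinna's five-value theorem [10], a nonconstant meromorphic function on $\C$ is determined by the inverse images of five points. Fujimoto [5] obtained a version for mappings into $\C P^n$, with $3n+2$ hyperplanes and full multiplicities. Smiley [16] showed how to dispense with the multiplicities. Much of the later work asks how far the number of targets can be lowered.

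Throughout, $f,g:\C^m\to\C P^n$ are linearly nondegenerate meromorphic mappings, and $H_1,\dots,H_q$ are hyperplanes in general position. We consider Smiley's conditions:

\medskip
i) $f^{-1}(H_j)=g^{-1}(H_j)$ as sets, for $1\le j\le q$;

ii) $\dim\big(f^{-1}(H_i)\cap f^{-1}(H_j)\big)\le m-2$ for $i\ne j$;

iii) $f=g$ on $\bigcup_{j=1}^q f^{-1}(H_j)$, wherever both are defined.

\medskip
\noindent Let $q(n)$ be the least $q$ for which these conditions always imply $f=g$. Thus $q(1)=5$, and Smiley proved $q(n)\le3n+2$. Dethloff and Tan [3] lowered the number of targets, even for moving ones, at the cost of keeping some multiplicities:

\medskip
\noindent\textbf{Theorem A.} \textit{For $n\ge2$, uniqueness holds for $3n+1$ slowly moving hyperplanes, provided that $f$ is linearly nondegenerate over the field generated by their coefficients, and that the multiplicities in} i) \textit{agree up to an explicit level $M(n)$.}

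\medskip
For fixed hyperplanes, further reductions (see [4]) led to the theorem of Chen and Yan [1]:

\medskip
\noindent\textbf{Theorem B.} \textit{If $q\ge2n+3$, then} i)--iii) \textit{imply $f=g$.}

\medskip
With $2n+2$ hyperplanes and $n\ge 2$, Quang [13] showed that at most two mappings can occur. Quang and Quynh [14] showed that $f\times g$ is algebraically degenerate under an additional condition on multiplicities. The number $2n+3$ is recorded as the best known one in [13] and [7], and we know of no later improvement. On the other hand, if Cartan's Second Main Theorem held with truncation level $1$, then $n+4$ hyperplanes would suffice. So one might hope that $q(n)=n+O(1)$.

We show that $q(n)$ lies strictly between these two regimes. Our main results are the following.

\medskip
\noindent\textbf{Theorem 1.} \textit{Conditions} i)--iii) \textit{imply $f=g$ in each of the following cases:}

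1) $q\ge\frac32n+546$;

2) $n\ge3$ \textit{and} $q\ge2n+2$.

\medskip
\noindent\textbf{Theorem 2.} \textit{For every sufficiently large $n$ and every $m\ge1$, there are $q>1.04\,n$ hyperplanes in general position and two distinct linearly nondegenerate holomorphic mappings $f,g:\C^m\to\C P^n$ satisfying} i)--iii). \textit{Moreover $f^*H_j=g^*H_j$ as divisors, for all $j$.}

\medskip
So the excess $q(n)-n$ has exactly the order of $n$. Fixed hyperplanes are moving hyperplanes, so the number $3n+1$ in Theorem A cannot be replaced by $n+o(n)$ either, whatever the truncation level.

Part 1) of Theorem 1 rests on a description of the pairs $f\neq g$. It says that sharing hyperplanes as sets forces most of them to be shared with multiplicities, in a very rigid way. We write $(f,H_j)$ for the linear form of $H_j$ evaluated on a reduced representation of $f$.

\medskip
\noindent\textbf{Theorem 3.} \textit{Let $k\ge2$ be an integer and $b=\lfloor 9k^2/2\rfloor$. Assume that}
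\[
(k+1)(q-n-1)\ge6n,\qquad q-b\ge n+2,
\]
\textit{that} i)--iii) \textit{hold, and that $f\ne g$. Then there are a set $J$ of $q-b$ indices, integers $\ell_j$, and nowhere vanishing holomorphic functions $\lambda,t$ on $\C^m$, with $t$ nonconstant, such that}
\[
(g,H_j)=\lambda\,t^{\ell_j}(f,H_j)\quad(j\in J),\qquad t=1\ \text{ on }\ \bigcup_{j=1}^qf^{-1}(H_j).
\]
\textit{Moreover, $f$ and $t$ have the same order of growth.}

\medskip
\noindent\textbf{Corollary 4.} \textit{Let $n\ge8$ and $q\ge n+1+6n^{2/3}$. If the order of $f$ is finite and is not a positive integer (for instance, if $f$ is rational), then} i)--iii) \textit{imply $f=g$.}

\medskip
As in [5] and [3], we study the multiplicative group generated by the ratios of the functions $h_j=(g,H_j)/(f,H_j)$. Instead of a Borel lemma, we use the fact that a ratio $h_i/h_j$ has zeros and poles over only two of the hyperplanes, and equals $1$ over all the others. A bound for common $1$-points (Lemma 3.2) then makes the group cyclic. That lemma adapts the Wronskian argument of Corvaja and Zannier [2] for function fields; related bounds in Nevanlinna theory are in [12] and [9]. The proof of part 2) of Theorem 1 starts from the pairing argument of [1] and from its case of equality, which was considered in [14]. The examples of Theorem 2 are built from self-reciprocal polynomials whose zeros are roots of unity.

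We do not determine whether $q(n)/n$ has a limit, and the gap between $1.04$ and $3/2$ remains open. Our upper bounds concern fixed hyperplanes only, and for $n=2$ we do not improve Theorem B.

\section{Preliminaries}

We use the standard notation of value distribution theory; see [11]. Let $\sigma$ be the invariant probability measure on the sphere $S(r)=\{\|z\|=r\}\subset\C^m$. The counting function of an effective divisor $D$ is denoted by $N_D(r)$. An analytic hypersurface, possibly empty, is regarded as a reduced divisor. For a nonzero meromorphic function $\varphi$, we write $v_\varphi$ for its zero divisor, $N_\varphi$ for $N_{v_\varphi}$, and $N^{[k]}_\varphi$ for the counting function truncated at level $k$. Jensen's formula reads
\[
N_\varphi(r)-N_{1/\varphi}(r)=\int_{S(r)}\log|\varphi|\,\sigma+O(1).
\]
For a reduced representation of $f$, put $T_f(r)=\int_{S(r)}\log\|f\|\,\sigma-\int_{S(1)}\log\|f\|\,\sigma$. Meromorphic functions are viewed as mappings into $\C P^1$, and $m(r,\varphi)=\int_{S(r)}\log^+|\varphi|\,\sigma$. The sign $\|$ before a statement means that it holds for $r$ outside a set of finite Lebesgue measure. We usually omit $r$.

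\medskip
\noindent\textbf{First Main Theorem.} \textit{If $(f,H),(f,H')\not\equiv0$, then $N_{(f,H)}\le T_f+O(1)$ and $T_{(f,H)/(f,H')}\le T_f+O(1)$.}

\medskip
We also use $T_{\varphi\psi}\le T_\varphi+T_\psi+O(1)$, and $T_{R(\varphi)}=(\deg R)\,T_\varphi+O(1)$ for a rational function $R$.

\medskip
\noindent\textbf{Second Main Theorem.} \textit{For $f$ linearly nondegenerate and $H_1,\dots,H_q$ in general position,}
\[
\|\quad(q-n-1)T_f\le\sum_{j=1}^qN^{[n]}_{(f,H_j)}+o(T_f).
\]

\noindent\textbf{Lemma on the logarithmic derivative} ([18], [11]). \textit{For a nonconstant meromorphic function $\varphi$ and a multi-index $\alpha$, we have $\|\ m(r,D^\alpha\varphi/\varphi)=o(T_\varphi)$.}

\medskip
\noindent\textbf{Wronskians} ([6]). \textit{Let $\psi=(\psi_1,\dots,\psi_\nu)$ consist of linearly independent meromorphic functions. There are multi-indices $\alpha_1,\dots,\alpha_\nu$ with $|\alpha_l|\le l-1$ such that $W(\psi)=\det(D^{\alpha_l}\psi_i)\not\equiv0$, and $W(h\psi)=h^\nu W(\psi)$ for every local meromorphic function $h$.}

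\medskip
(One selects a basis among the vectors $D^\alpha\psi$ greedily, in order of increasing $|\alpha|$; the last identity is then the Leibniz rule.) For Theorem 2 we need two algebraic results.

\medskip
\noindent\textbf{Chebotarev's Theorem} (see [17]). \textit{If $p$ is prime, every square submatrix of $(e^{2\pi iab/p})_{0\le a,b<p}$ is invertible.}

\medskip
\noindent\textbf{Rado's Theorem} ([15]). \textit{Finite dimensional subspaces $W_1,\dots,W_\nu$ of a vector space contain linearly independent vectors $x_j\in W_j$ if and only if $\dim\sum_{j\in I}W_j\ge\#I$ for all $I\subset\{1,\dots,\nu\}$.}

\section{Proof of our results}

We begin with two lemmas on common $1$-points. In both, $T(r)$ is a function tending to infinity, and $Y,Z$ are hypersurfaces of $\C^m$ without a common component.

\medskip
\noindent\textbf{Lemma 3.1.} \textit{Let $\varphi_1,\dots,\varphi_\mu$ $(\mu\ge2)$ be linearly independent meromorphic functions with $T_{\varphi_i}=O(T)$. Assume that their zeros and poles lie in $Z$, and that they all equal $1$ at general points of $Y$. Then}
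\[
\|\quad(\mu-1)N_Y\le T_{(1/\varphi_1:\dots:1/\varphi_\mu)}+\binom{\mu-1}{2}N_Z+o(T).
\]

\noindent\textbf{Proof.} After dividing by $\varphi_1$, we may assume $\varphi_1=1$. Let
\[
W=W(\varphi_2-1,\dots,\varphi_\mu-1)\not\equiv0
\]
be a Wronskian as in Section 2, with multi-indices $\alpha_1,\dots,\alpha_{\mu-1}$. At a general point of $Y$, all the $\varphi_i-1$ are divisible by a local equation of $Y$. Hence $W$ vanishes to order at least $\mu-1$ along $Y$.

Now $W$ is also the determinant of the $\mu\times\mu$ matrix with rows $(1,\dots,1)$ and $(D^{\alpha_l}\varphi_i)_{1\le i\le\mu}$. Let $(\eta_1:\dots:\eta_\mu)$ be a reduced representation of $(1/\varphi_1:\dots:1/\varphi_\mu)$, so that $\eta_i=\eta_1/\varphi_i$. Expansion along the first row gives
\[
\Delta:=\frac{\eta_1W}{\varphi_1\cdots\varphi_\mu}=\sum_{i=1}^\mu A_i\eta_i,\qquad A_i=\pm\det\Big(\frac{D^{\alpha_l}\varphi_j}{\varphi_j}\Big)_{l,\;j\ne i}.
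\]
The poles of $A_i$ lie in $Z$ and have order at most $\sum|\alpha_l|\le\binom{\mu-1}2$. Also $\|\ m(r,A_i)=o(T)$. By Jensen's formula,
\[
\|\quad(\mu-1)N_Y\le N_\Delta\le\int_{S(r)}\log\|\eta\|\,\sigma+\binom{\mu-1}2N_Z+o(T).\qquad\square
\]

\medskip
\noindent\textbf{Lemma 3.2.} \textit{Let $u,v$ be nonzero meromorphic functions with $T_u,T_v\le T+O(1)$. Assume that their zeros and poles lie in $Z$, that $u=v=1$ at general points of $Y$, and that $u^av^{a'}\not\equiv1$ for all integers $(a,a')\ne(0,0)$. Then for each integer $k\ge2$, at least one of the following holds:}
\begin{align}
\|\quad N_Y&\le\frac{2}{k+1}\,T+\frac{k^2-2}{2}\,N_Z+o(T),\tag{1}\\
\|\quad N_Y&\le\frac{3k^2-7}{2}\,N_Z+o(T).\tag{2}
\end{align}

\noindent\textbf{Proof.} We may assume $Y\ne\emptyset$. Then no nontrivial monomial in $u,v$ is constant, since its value would be $1$. Consider the $k^2$ monomials $u^av^{a'}$ with $0\le a,a'<k$.

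\medskip
\noindent\textbf{Case 1.} They are linearly independent. The mapping given by their inverses has characteristic function $(k-1)(T_u+T_v)+O(1)$. Lemma 3.1 with $\mu=k^2$ gives (1).

\medskip
\noindent\textbf{Case 2.} They are linearly dependent. Choose a relation $\sum_{i=0}^\mu c_i\varphi_i=0$ among them with the least possible number of terms. Then $2\le\mu\le k^2-1$, all $c_i\ne0$, and any $\mu$ of the $k^2$ monomials are independent.

The mapping $\Phi=(\varphi_1:\dots:\varphi_\mu)$ into $\C P^{\mu-1}$ is linearly nondegenerate. The coordinate hyperplanes and $\{\sum_{i\ge1}c_iw_i=0\}$ are $\mu+1$ hyperplanes in general position, whose inverse images lie in $Z$. A component of $Z$ lies in at most $\mu-1$ of these inverse images. So the Second Main Theorem gives
\[
\|\quad T_\Phi\le(\mu-1)^2N_Z+o(T).
\]
The functions $(uv)^{k-1}/\varphi_i$, $1\le i\le\mu$, are again $\mu$ of our monomials, so they are independent. Applying Lemma 3.1 to them, we get
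\[
\|\quad(\mu-1)N_Y\le T_\Phi+\binom{\mu-1}2N_Z+o(T).
\]
Hence $\|\ N_Y\le\frac{3\mu-4}2N_Z+o(T)$, which gives (2). $\square$

\medskip
We now fix the notation for the proofs of Theorems 3 and 1. Assume i)--iii), $f\ne g$, and $c:=q-n-1\ge1$. Put
\[
x_j=(f,H_j),\quad y_j=(g,H_j),\quad h_j=y_j/x_j,\quad Z_j=f^{-1}(H_j),
\]
\[
N_j=N_{Z_j},\quad N=N_1+\dots+N_q,\quad T=T_f+T_g.
\]
By i) and the Second Main Theorem,
\begin{equation}
\|\quad cT_f\le nN+o(T),\qquad cT_g\le nN+o(T).\tag{3}
\end{equation}
In particular $\|\ T=O(N)$. After renumbering, there is a set $A\subset(1,\infty)$ of infinite measure such that
\begin{equation}
N_1(r)\le N_2(r)\le\dots\le N_q(r),\qquad r\in A.\tag{4}
\end{equation}
The zeros and poles of $h_j$ lie in $Z_j$. By ii) and iii), $h_i/h_j=1$ at general points of $Z_l$ for $l\ne i,j$. By the First Main Theorem, $T_{h_i/h_j}\le T+O(1)$. We call $i$ and $j$ \textit{equivalent}, and write $i\sim j$, if $h_i=h_j$.

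\medskip
\noindent\textbf{Lemma 3.3.} \textit{Each equivalence class has at most $n$ elements. Two classes together have at most $n+1$ elements.}

\medskip
\noindent\textbf{Proof.} If $n+1$ of the $h_j$ coincide, then $f=g$ by general position. Suppose that two classes together contain $n+2$ indices. The corresponding linear forms satisfy a relation with all coefficients nonzero. Evaluate it on $f$ and on $g$, and group the terms by classes. We get $F+F'=0$ and $hF+h'F'=0$ with $h\ne h'$, so $F\equiv0$. But $F$ is a nontrivial combination of at most $n$ of the $x_j$, and $f$ is linearly nondegenerate. $\square$

\medskip
\noindent\textbf{Proof of Theorem 3.} Let $J=\{1,\dots,q-b\}$. By (4), $N_j\le N/(b+1)$ on $A$ for every $j\in J$.

\medskip
\noindent\textbf{Step 1.} \textit{For distinct $i,j\in J\setminus\{1\}$, the functions $u=h_i/h_1$ and $v=h_j/h_1$ are multiplicatively dependent.}

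Suppose not. Apply Lemma 3.2 with $Z=Z_1\cup Z_i\cup Z_j$, and with $Y$ the union of the other $Z_l$. Thus $N_Y=N-N_Z$. By (3) and the hypothesis $(k+1)c\ge6n$,
\[
\|\quad\frac2{k+1}\,T\le\frac{4n}{(k+1)c}\,N+o(T)\le\frac23N+o(T).
\]
So each of (1) and (2) implies $\|\ N\le\frac32k^2N_Z+o(T)$. Hence
\[
\|\quad N\le\frac{9k^2}{2(b+1)}\,N+o(N),\qquad r\in A.
\]
This is impossible, since $b+1>9k^2/2$.

\medskip
\noindent\textbf{Step 2.} Let $\Gamma$ be the multiplicative group generated by the $h_j/h_1$, $j\in J$. It is nontrivial by Lemma 3.3, and it has rank at most one by Step 1. By (3) and (4), $Z_q\neq\emptyset$. Since $q\notin J$, every element of $\Gamma$ equals $1$ at general points of $Z_q$. So $\Gamma$ contains no constant other than $1$, and in particular it is torsion free.

Therefore $\Gamma$ is generated by one nonconstant function $t$. We have $h_j=h_1t^{\ell_j}$ for $j\in J$, where the differences $\ell_i-\ell_j$ have greatest common divisor $1$. Note that $T_t\le T+O(1)$.

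Suppose that $t$ has a zero or a pole along an irreducible hypersurface. This hypersurface lies in $Z_l$ for exactly one $l\in J$. For $i,j\in J\setminus\{l\}$, the function $h_i/h_j=t^{\ell_i-\ell_j}$ has order zero along it, so $\ell_i=\ell_j$. This contradicts Lemma 3.3, because $\#J\ge n+2$. Thus $t$ is holomorphic and nowhere zero. The same holds for $\lambda:=h_1$, because its divisor equals that of $h_2$, and so lies in $Z_1\cap Z_2$.

\medskip
\noindent\textbf{Step 3.} \textit{We have $t=1$ on every $Z_l$.}

For $l\notin J$ this is clear, since $t\in\Gamma$. In particular
\begin{equation}
N_{q-1}+N_q\le T_t+O(1).\tag{5}
\end{equation}
Let $l\in J$, and let $d$ be the greatest common divisor of the $\ell_i-\ell_j$ with $i,j\in J\setminus\{l\}$. Then $d\ge1$ by Lemma 3.3, and $t^d=1$ on $Z_l$.

Suppose that $d>1$, and put $\zeta=e^{2\pi i/d}$. The $\ell_j$ with $j\in J\setminus\{l\}$ are congruent to one integer $\ell$ modulo $d$, while $\ell_l$ is not. At a point where $t=\zeta$, we have $y_j=\lambda\zeta^\ell x_j$ for at least $n+1$ indices $j$. By general position, this then holds for all $j$. Comparing with $y_l=\lambda\zeta^{\ell_l}x_l$, we get $x_l=0$. So $\{t=\zeta\}\subset Z_l$.

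Since $t$ omits $0$ and $\infty$, the Second Main Theorem gives $\|\ T_t\le N_l+o(T)$. With (4) and (5), this yields $\|\ N_q=o(T)$ on $A$, contrary to (3). Hence $d=1$.

\medskip
It follows that $N\le T_t+O(1)$. By (3),
\begin{equation}
\|\quad T_f\le\frac nc\,T_t+o(T),\qquad T_g\le\frac nc\,T_t+o(T).\tag{6}
\end{equation}
Also $N\le qT_f+O(1)$, so (3) gives $\|\ T_t\le T+O(1)=O(T_f)$. Thus $T_f$ and $T_t$ are comparable outside a set of finite measure. Both are nondecreasing, so they have the same order. $\square$

\medskip
\noindent\textbf{Proof of Corollary 4.} The hypotheses of Theorem 3 hold with $k=\lfloor n^{1/3}\rfloor$. The order of a nonconstant, nowhere vanishing holomorphic function on $\C^m$ is a positive integer or infinite. Hence $f=g$. $\square$

\medskip
\noindent\textbf{Proof of Theorem 1.} Suppose that $f\ne g$.

\medskip
\noindent 1) Here $c>n/2$. Apply Theorem 3 with $k=11$ and $b=544$. Then
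\begin{equation}
\#J\ge\tfrac32n+2.\tag{7}
\end{equation}
Put $\gamma=n/c<2$. By (6), $\|\ T_f,T_g\le(\gamma+o(1))T_t$. For $i,j\in J$ we have $|\ell_i-\ell_j|\,T_t\le T+O(1)$, so $|\ell_i-\ell_j|\le3$. After multiplying $\lambda$ by a power of $t$, we may assume that all $\ell_j\in\{0,1,2,3\}$. Let $n_\ell$ be the number of $j\in J$ with $\ell_j=\ell$. We claim that
\begin{equation}
n_1+n_2\le n+1,\qquad n_0+n_2+n_3\le n+1,\qquad n_0+n_1+n_3\le n+1.\tag{8}
\end{equation}

The first inequality is Lemma 3.3. Suppose that the second fails, and choose $n+2$ indices with $\ell_j\in\{0,2,3\}$. By Lemma 3.3, all three values occur. Evaluating the linear relation among these $n+2$ forms on $f$ and on $g$, we get
\[
F_0+F_2+F_3=0,\qquad F_0+t^2F_2+t^3F_3=0.
\]
Here $F_\ell$ is a nontrivial combination of at most $n$ of the $x_j$, so $F_\ell\not\equiv0$. Hence
\[
\frac{F_2}{F_3}=-\frac{t^2+t+1}{t+1}.
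\]
By the First Main Theorem, $2T_t\le T_f+O(1)$. This contradicts $\gamma<2$. If the third inequality fails, the same argument gives $F_1/F_3=-(t^2+t+1)$, and the same contradiction.

Adding the inequalities (8), we obtain $2\,\#J\le3(n+1)$, contrary to (7).

\medskip
\noindent 2) We may assume that $q=2n+2$. Let $Z=Z_1+\dots+Z_q$, and let $D_j$ be the effective divisor $\min\{v_{x_j},v_{y_j}\}-Z_j$. For $i\not\sim j$, the function $P_{ij}=x_iy_j-x_jy_i$ is not identically zero. By i)--iii), its divisor is
\[
v_{P_{ij}}=Z+D_i+D_j+E_{ij},\qquad E_{ij}\ge0.
\]
By Jensen's formula,
\begin{equation}
N+N_{D_i}+N_{D_j}+N_{E_{ij}}\le T+O(1).\tag{9}
\end{equation}
For positive integers $\nu,\nu'$ we have $\min\{\nu,n\}+\min\{\nu',n\}\le n+\min\{\nu,\nu'\}$. So the Second Main Theorem, applied to $f$ and to $g$, gives
\begin{equation}
\|\quad(n+1)T\le(n+1)N+\sum_{j=1}^qN_{D_j}+o(T).\tag{10}
\end{equation}
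Every pair $i\not\sim j$ belongs to a partition of $\{1,\dots,q\}$ into $n+1$ inequivalent pairs. Indeed, list the other $2n$ indices class by class, and pair the $l$-th with the $(l+n)$-th; this works by Lemma 3.3. Summing (9) over the partition and comparing with (10), we get
\begin{equation}
\|\quad N_{E_{ij}}=o(T)\qquad\text{whenever }i\not\sim j.\tag{11}
\end{equation}

Let $i,j,l$ be pairwise inequivalent, and let $\theta$ be a holomorphic function with divisor $Z+D_i+D_j+D_l$. The three functions in the identity
\[
\frac{x_iP_{jl}}\theta+\frac{x_jP_{li}}\theta+\frac{x_lP_{ij}}\theta=0
\]
are holomorphic. The first has divisor $(v_{x_i}-D_i)+E_{jl}$, where $v_{x_i}-D_i$ is supported on $Z_i$, and similarly for the others. Let
\[
\Phi=\Big(\frac{x_iP_{jl}}\theta:\frac{x_jP_{li}}\theta\Big),\qquad\Psi=\Big(\frac{y_iP_{jl}}\theta:\frac{y_jP_{li}}\theta\Big).
\]
By ii) and (11), in each of these representations the common divisor of the two components has counting function $o(T)$. The Second Main Theorem for three points of $\C P^1$ gives
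\[
\|\quad T_\Phi\le N_i+N_j+N_l+o(T),
\]
which is trivial if $\Phi$ is constant. The same bound holds for $T_\Psi$. The determinant of the two representations is $P_{ij}P_{jl}P_{li}/\theta^2\not\equiv0$, and its divisor is at least $Z$. By Jensen's formula,
\begin{equation}
\|\quad N\le T_\Phi+T_\Psi+o(T)\le2(N_i+N_j+N_l)+o(T).\tag{12}
\end{equation}

By Lemma 3.3, we can choose $i=1$, $j\le n+1$ and $l\le n+2$. Since $n\ge3$, (4) gives, for $r\in A$,
\[
N\ge nN_1+N_{n+1}+(n+1)N_{n+2}\ge\tfrac52(N_1+N_{n+1}+N_{n+2})\ge\tfrac52(N_i+N_j+N_l).
\]
So (12) yields $\|\ N\le\frac45N+o(N)$ on $A$, a contradiction. $\square$

\medskip
\noindent\textbf{Proof of Theorem 2.} It suffices to treat $m=1$, since we can compose with a projection $\C^m\to\C$. We shall construct a space $V$ of entire functions, an involution $L$ of $V$, and elements $x_j\in V$ in general position, such that each $Lx_j/x_j$ is a power of one exponential function.

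Fix an odd prime $p$ and an integer $k\ge2$ with $8k\le p-1$. Fix also $\kappa_1,\kappa_2$ with $\{\kappa_1,\kappa_2\}=\{2,3\}$. These will be chosen at the end.

\medskip
\noindent\textbf{Step 1. The involution.} Put $w=e^z$ and $X=w+w^{-1}$. Let $\Pi_d$ be the space of polynomials in $X$ of degree less than $d$. Set
\[
Q_1=\langle1,w,\dots,w^{p-1}\rangle,\qquad Q_2=\langle w^{-1},\dots,w^{1-p}\rangle,\qquad Q=Q_1\oplus Q_2,
\]
\[
U_+=w^p\,\Pi_k,\qquad U_-=w^{-p}\,\Pi_k,\qquad U_0=(w^p+w^{-p})\,\Pi_k.
\]
A nonzero element of $U_+$ has a term of exponent $\ge p$, and none of exponent $\le-p$. The reverse holds for $U_-$. So the sum $B=Q\oplus U_+\oplus U_-$ is direct.

Define $L:B\to B$ to be the identity on $Q$, multiplication by $w^{-2p}$ on $U_+$, and multiplication by $w^{2p}$ on $U_-$. This is an involution, and it fixes $Q\oplus U_0$ pointwise. Since $w^p+w^{-p}$ is a polynomial of degree $p$ in $X$, we have
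\begin{equation}
\Pi_{p+k}=\Pi_p\oplus U_0,\qquad\Pi_p\subset Q.\tag{13}
\end{equation}
Hence $L$ fixes every element of $\Pi_{p+k}$.

\medskip
\noindent\textbf{Step 2. Functions with disjoint zeros.} The nonreal $2p$-th roots of unity form $p-1$ conjugate pairs $\{\omega,\bar\omega\}$. We label such a pair by $\xi=\omega+\bar\omega$, so that $X-\xi=w^{-1}(w-\omega)(w-\bar\omega)$. Half of the pairs have $\xi>0$, and half of them consist of $p$-th roots of unity. Since $8k\le p-1$, we can choose successively four disjoint sets of $2k$ pairs each:

a set $\Xi_0$ of pairs with $\xi>0$;

a set of pairs of $p$-th roots of unity, whose $4k$ roots we divide into two sets $\Omega_1,\Omega_2$ of $2k$ roots;

two further sets $\Xi_+$ and $\Xi_-$.

\noindent We define three families of \textit{outer} functions,
\[
\mathcal O_0=\{(X-\xi)^{p+k-1}:\xi\in\Xi_0\},\qquad\mathcal O_\pm=\{w^{\pm p}(X-\xi)^{k-1}:\xi\in\Xi_\pm\},
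\]
and two families of \textit{inner} functions,
\begin{align*}
\mathcal I_1&=\{\text{monomials }w^a\in Q_1\}\cup\{(w-\omega)^{p-1}:\omega\in\Omega_1\}\subset Q_1,\\
\mathcal I_2&=\{\text{monomials }w^a\in Q_2\}\cup\{w^{1-p}(w-\omega)^{p-2}:\omega\in\Omega_2\}\subset Q_2.
\end{align*}
No two of these functions have a common zero, and at each of their zeros $w^{2p}=1$ and $w\neq1$. The map $L$ multiplies the members of $\mathcal O_\pm$ by $w^{\mp2p}$, and fixes all the others. We need three independence properties.

\medskip
(a) \textit{In $B/Q$, any $k$ members of $\mathcal O_0$, $\mathcal O_+$, $\mathcal O_-$ form a basis of the image of $U_0$, $U_+$, $U_-$ respectively. Any two of these three images are complementary.}

For the first assertion, use (13) and look at the coefficients of the $k$ highest powers of $X$. Up to nonzero binomial factors they form a Vandermonde matrix. The second assertion is clear.

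\medskip
(b) \textit{Any $\dim Q_i$ distinct members of $\mathcal I_i$ form a basis of $Q_i$.}

Up to nonzero factors, the determinant in question is a minor of the matrix $(\omega^{-a})$ with $\omega\in\Omega_i$ and $0\le a<p$. It is nonzero by Chebotarev's Theorem.

\medskip
(c) \textit{For $i=1,2$, one can choose $2k$ monomials of $Q_i$ with the following property. If $K_i$ is the span of all the other monomials of $Q$, then $\mathcal O_0$ is linearly independent modulo $K_i\oplus U_+\oplus U_-$.}

First note that a nontrivial real combination of $\nu$ functions $(\xi-X)^d$, with distinct $\xi>0$ and $d\ge\nu-1$, has at most $\nu-1$ zeros on $X<0$. This follows by induction from Rolle's theorem: dividing by one of the powers and differentiating gives, up to a positive factor, a combination of $\nu-1$ functions $(\xi-X)^{d-1}$.

Let $G$ be a nontrivial combination of the members of $\mathcal O_0$. By (13), write $G=G_1+G_2$ with $G_1\in\Pi_p$ and $G_2\in U_0$. We claim that $G_1$ is not constant. The polynomial $w^p+w^{-p}$ vanishes at $(p-1)/2$ negative values of $X$. If $G_1$ were constant, $G$ would take one value at all these points. The real or the imaginary part of $G$ would then be a nontrivial real combination whose derivative has at least $(p-3)/2\ge2k$ negative zeros. This contradicts the preceding paragraph.

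Since $G_1$ is nonconstant and invariant under $w\mapsto1/w$, its components in $Q_1$ and in $Q_2$ are both nonzero. Thus the projection $B\to Q_i$ along $Q_{3-i}\oplus U_+\oplus U_-$ maps $\mathcal O_0$ to $2k$ independent vectors. Choose $2k$ monomials of $Q_i$ at which the coefficients of these vectors form an invertible matrix. This proves (c).

We call the chosen monomials \textit{light}, and the remaining monomials of $Q_1$ and $Q_2$ \textit{heavy}.

\medskip
\noindent\textbf{Step 3. General position.} Form a list $\beta_1,\dots,\beta_q$ as follows. Each heavy monomial of $Q_i$ appears $\kappa_i$ times, and each light monomial of $Q_i$ appears $\kappa_i-1$ times. Every other inner function, and every outer function, appears once. Exactly $\kappa_i\dim Q_i$ entries then belong to $\mathcal I_i$.

Put $\kappa(j)=\kappa_i$ if $\beta_j\in\mathcal I_i$, and $\kappa(j)=2$ if $\beta_j$ is outer. Let $i_0$ be the index with $\kappa_{i_0}=3$, and set
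\[
W_j=\{\beta_jR:R\in\C[z],\ \deg R<\kappa(j)\},\qquad V=B\oplus zB\oplus z^2Q_{i_0}.
\]
Then $W_j\subset V$. Writing $\dim V=n+1$, we have
\begin{equation}
n+1=\kappa_1p+\kappa_2(p-1)+4k,\qquad q=n+1+2k.\tag{14}
\end{equation}
We claim that for every $I\subset\{1,\dots,q\}$,
\begin{equation}
\dim\sum_{j\in I}W_j\ge\min\{\#I,\ n+1\}.\tag{25}
\end{equation}

Let $F$ be the span of the $\beta_j$ with $j\in I$. Let $I_i=\{j\in I:\beta_j\in\mathcal I_i\}$, and let $F_i$ be the span of the $\beta_j$ with $j\in I_i$. Put $\rho=\dim F/(F_1\oplus F_2)$. Then $\sum_{j\in I}W_j=F\oplus zF\oplus z^2F_{i_0}$, which has dimension
\[
\kappa_1\dim F_1+\kappa_2\dim F_2+2\rho.
\]
If $F_i=Q_i$, then $\#I_i\le\kappa_i\dim F_i$. If $F_i\ne Q_i$, then by (b) the distinct functions among the $\beta_j$, $j\in I_i$, are independent. Let $\nu_i$ be the number of them that are not heavy monomials. Each of these is listed at most $\kappa_i-1$ times, so
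\[
\#I_i\le\kappa_i\dim F_i-\nu_i.
\]
Let $a_0,a_+,a_-$ be the numbers of $j\in I$ with $\beta_j$ in $\mathcal O_0,\mathcal O_+,\mathcal O_-$, and let $a$ be their sum. Each of the three is at most $2k$, and $\#I=\#I_1+\#I_2+a$.

\medskip
\noindent\textbf{Case 1.} At most one of $a_0,a_+,a_-$ is $\ge k$. Order them as $a'\ge a''\ge a'''$. By (a), $\rho\ge\min\{a',k\}+a''$. So $2\rho\ge a'+2a''\ge a$, and the claim follows.

\medskip
\noindent\textbf{Case 2.} Two of them are $\ge k$. By (a), the outer functions in $F$ span $B/Q$, so $\rho\ge2k$. If $F_1=Q_1$ and $F_2=Q_2$, then $\sum_{j\in I}W_j=V$. Otherwise choose $i$ with $F_i\ne Q_i$. It suffices to show that $2\rho+\nu_i\ge a$.

+) If $\nu_i\ge a_0$, then $2\rho+\nu_i\ge4k+a_0\ge a$.

+) Let $\nu_i<a_0$. By (a) and (c), the outer functions indexed by $I$ have rank $\min\{a_+,k\}+\min\{a_-,k\}+a_0$ modulo $K_i$. The space $F_1\oplus F_2$ lies in the span of $K_i$ and $\nu_i$ further vectors. Hence $\rho\ge\frac12(a_++a_-)+a_0-\nu_i$, and
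\[
2\rho+\nu_i\ge a+(a_0-\nu_i)>a.
\]
This proves the claim.

\medskip
Now put $x_j=\beta_jR_j$, where $R_j\in\C[z]$ is monic of degree $\kappa(j)-1$. By the claim and Rado's Theorem, the determinant of any $n+1$ of the $x_j$, in a basis of $V$, is a nonzero polynomial in the roots of the $R_j$. (It is linear in each $R_j$, so restricting to monic polynomials loses nothing.) The set $2\pi i\mathbb Z$ is infinite. So we can choose all these roots in $2\pi i\mathbb Z$, pairwise distinct, and such that none of the determinants vanishes. Then any $n+1$ of the $x_j$ form a basis of $V$.

Only zero-free functions were repeated in the list, and $w=1$ at the roots of the $R_j$. Hence no two $x_j$ have a common zero, and $w^{2p}=1$ at every zero of every $x_j$.

\medskip
\noindent\textbf{Step 4. The mappings.} Extend $L$ to an involution of $V$ by $L(z^d\beta)=z^dL\beta$. Then
\[
Lx_j=t^{\ell_j}x_j,\qquad t=w^{2p},\qquad\ell_j\in\{-1,0,1\},
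\]
and all three exponents occur. Choose a basis $e_0,\dots,e_n$ of $V$, and write $x_j=\sum_ia_{ji}e_i$. Put
\[
f=(e_0:\dots:e_n),\qquad g=(Le_0:\dots:Le_n),\qquad H_j=\Big\{\sum_ia_{ji}w_i=0\Big\}.
\]
The $H_j$ are in general position, $(f,H_j)=x_j$, and $(g,H_j)=t^{\ell_j}x_j$. Both representations are reduced, and both mappings are linearly nondegenerate. We have $f^*H_j=g^*H_j$, and these divisors are pairwise disjoint. At a point of one of them $t=1$, so $f=g$ there. Finally $f\ne g$, since the $\ell_j$ are not all equal.

\medskip
\noindent\textbf{Step 5. The parameters.} Let $n$ be large, and let $n'$ be the odd number among $n+3$ and $n+4$. By the prime number theorem for arithmetic progressions, there is a prime $p\equiv n'\pmod4$ with
\[
0.182\,n'\le p\le0.184\,n'.
\]
Put $k=(n'-5p)/4$. This is an integer, with $2k\ge0.04\,n'$ and $8k\le0.18\,n'\le p-1$. Take $(\kappa_1,\kappa_2)=(3,2)$ if $n'=n+3$, and $(\kappa_1,\kappa_2)=(2,3)$ if $n'=n+4$. By (14), the construction takes place in $\C P^n$, and $q=n+1+2k>1.04\,n$. $\square$

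\begin{thebibliography}{99}

\bibitem[1]{1} Z. Chen and Q. Yan, Uniqueness theorem of meromorphic mappings into $\mathbb P^N(\C)$ sharing $2N+3$ hyperplanes regardless of multiplicities, Internat. J. Math. 20 (2009), 717--726.

\bibitem[2]{2} P. Corvaja and U. Zannier, Some cases of Vojta's conjecture on integral points over function fields, J. Algebraic Geom. 17 (2008), 295--333.

\bibitem[3]{3} G. Dethloff and T. V. Tan, Uniqueness problem for meromorphic mappings with truncated multiplicities and moving targets, Nagoya Math. J. 181 (2006), 75--101.

\bibitem[4]{4} G. Dethloff and T. V. Tan, Uniqueness problem for meromorphic mappings with truncated multiplicities and few targets, Ann. Fac. Sci. Toulouse Math. 15 (2006), 217--242.

\bibitem[5]{5} H. Fujimoto, The uniqueness problem of meromorphic maps into the complex projective space, Nagoya Math. J. 58 (1975), 1--23.

\bibitem[6]{6} H. Fujimoto, Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $P^{N_1}(\C)\times\dots\times P^{N_k}(\C)$, Japan. J. Math. 11 (1985), 233--264.

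\bibitem[7]{7} J. Huang and T. W. Ng, A uniqueness theorem for holomorphic mappings in the disk sharing totally geodesic hypersurfaces, arXiv:2207.10958.

\bibitem[9]{9} A. Levin and J. T.-Y. Wang, Greatest common divisors of analytic functions and Nevanlinna theory on algebraic tori, J. Reine Angew. Math. 767 (2020), 77--107.

\bibitem[10]{10} R. Nevanlinna, Einige Eindeutigkeitss\"atze in der Theorie der meromorphen Funktionen, Acta Math. 48 (1926), 367--391.

\bibitem[11]{11} J. Noguchi and J. Winkelmann, Nevanlinna Theory in Several Complex Variables and Diophantine Approximation, Grundlehren Math. Wiss. 350, Springer, 2014.

\bibitem[12]{12} J. Noguchi, J. Winkelmann and K. Yamanoi, The second main theorem for holomorphic curves into semi-abelian varieties II, Forum Math. 20 (2008), 469--503.

\bibitem[13]{13} S. D. Quang, Degeneracy and finiteness theorems for meromorphic mappings in several complex variables, arXiv:1402.5533.

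\bibitem[14]{14} S. D. Quang and L. N. Quynh, Two meromorphic mappings sharing $2n+2$ hyperplanes regardless of multiplicity, arXiv:1302.2297.

\bibitem[15]{15} R. Rado, A theorem on independence relations, Quart. J. Math. Oxford 13 (1942), 83--89.

\bibitem[16]{16} L. Smiley, Geometric conditions for unicity of holomorphic curves, Contemp. Math. 25 (1983), 149--154.

\bibitem[17]{17} T. Tao, An uncertainty principle for cyclic groups of prime order, Math. Res. Lett. 12 (2005), 121--127.

\bibitem[18]{18} A. Vitter, The lemma of the logarithmic derivative in several complex variables, Duke Math. J. 44 (1977), 89--104.

\end{thebibliography}

\end{document}
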